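\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\hop}{\mathrm{hop}}
\newcommand{\RNG}{\mathrm{RNG}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\tO}{\widetilde{O}}

\title{Efficient Algorithms and Matching Hardness for the $k$-Hop Relative Neighborhood Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of constructing the $k$-hop relative neighborhood graph of $n$ points in the Euclidean plane, for every fixed $k\ge4$, relative to that of Hopcroft's problem. This graph keeps a pair $pq$ unless $p$ and $q$ are joined by at most $k$ edges, all shorter than $pq$.
We give a deterministic algorithm that takes $\tO(n^{4/3})$ time, where $\tO(\cdot)$ hides factors polylogarithmic in $n$, improving the previous bound of $\tO(n^{3/2})$. For point sets of spread $\Delta$ it takes $\tO(n\cdot\min\{n,\log\Delta\}^{1/3})$ time.
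We then show that a polynomial improvement of either bound would break the $n^{4/3}$ barrier for Hopcroft's problem. This separates $k\ge 4$ from $k\le3$, where near-linear algorithms exist.

The algorithm also handles unbounded $k$, and computes the graphs for all values of $k$ together in $\tO(n^{3/2})$ time.
\end{abstract}

\newpage
\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ points in the plane with distinct pairwise distances. For $X\subseteq S$ and $r>0$, let $G_r(X)$ be the graph on $X$ that joins the pairs at distance strictly less than $r$. The \emph{hop number} of a pair $pq$, denoted $\hop(pq)$, is the number of edges in a shortest path from $p$ to $q$ in $G_{|pq|}(S)$, or $\infty$ if there is no such path. The \emph{$k$-hop relative neighborhood graph} of $S$ is
\[
\RNG_k(S)=\{pq \mid \hop(pq)>k\}.
\]
For $k=2$ this is the classical relative neighborhood graph~\cite{Tou}, a subgraph of the Delaunay triangulation. The graphs shrink as $k$ grows, and for $k=n-1$ we reach the Euclidean minimum spanning tree $\MST(S)$. Both ends of this hierarchy can be constructed in $O(n\log n)$ time~\cite{Sup}. Our concern is with the graphs in between.

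The associated \emph{decision problem} asks whether one given pair $pq$ belongs to $\RNG_k(S)$. A breadth-first search (BFS) in the unit-disk graph $G_{|pq|}(S)$ settles it in $O(n\log n)$ time~\cite{CJ}. Running it for each of the $O(n)$ edges of $\RNG_2(S)$ constructs $\RNG_k(S)$ in $O(n^2\log n)$ time. It is hard to share work between these searches, because each has its own threshold.

One can confine each search to the points within distance $k|pq|$ of $p$. This works well when the \emph{spread} $\Delta$ of $S$, the ratio of the largest to the smallest distance, is moderate. In general, though, a small cluster with many points may lie close to edges of many different scales. We cannot afford to scan it for each of them, yet we need to know whether a path can cross it using only one of its points. That point has to lie in a \emph{lens}, the intersection of two congruent disks, and the lens may be very thin. We show that such lenses govern the complexity of the problem.

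\subparagraph*{Related work.}
The $k$-hop relative neighborhood graph was recently introduced by Buchin et al.~\cite{BGG}, who attribute the problem to Saghafian. They motivate it as a local approximation of the minimum spanning tree, and by persistent homology: the edges of $\RNG_2(S)\setminus\MST(S)$ are the birth edges of the one-dimensional Vietoris--Rips persistence intervals. They construct $\RNG_3(S)$ in $O(n\log^3n)$ time, by showing that only fat lenses arise for $k=3$. For general $k$ they obtain $O(k^2n\log n\log\Delta)$ time and, independently of the spread, $\tO(k^2n^{3/2})$ expected time.\footnote{Throughout, $\tO(\cdot)$ hides factors polylogarithmic in the number of points, and never in $\Delta$. We work in the real RAM with square roots.} Under the $L_1$ and $L_\infty$ metrics they achieve $O(k^2n\log^2n)$ time. The lower bound they give is $\Omega(n\log n)$. This leaves open whether the Euclidean problem has a near-linear solution for any $k\ge4$.

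\emph{Hopcroft's problem} is to decide, given $n$ points and $n$ lines in the plane, whether some point lies on some line. It can be solved in $O(n^{4/3})$ time~\cite{CZ}, following the slightly weaker bounds of Chazelle~\cite{Cha} and Matou\v{s}ek~\cite{Mat}. Erickson~\cite{Eri} proved an $\Omega(n^{4/3})$ lower bound for the class of partitioning algorithms. We know of no $O(n^{4/3-\varepsilon})$ algorithm, even for polynomially bounded integer coordinates.

\subparagraph*{Our results.}
In Section~\ref{sec:upper} we construct $\RNG_k(S)$, for any $k\ge4$, in deterministic time
\begin{equation}\label{eq:main}
\tO\Bigl(n\cdot\min\{k,\sqrt n\}+n\cdot\min\{n,\,k^2\log\Delta\}^{1/3}\Bigr).
\end{equation}
This is $\tO(n^{4/3})$ for all $k\le n^{1/3}$. It is always $\tO(n^{3/2})$, whereas the previous spread-independent bound is subquadratic only for $k$ below $n^{1/4}$. In the spread-sensitive bound we replace $\log\Delta$ by its cube root and, up to polylogarithmic factors, $k^2$ by $k$.

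In Section~\ref{sec:lower} we reduce Hopcroft's problem to the construction of $\RNG_k(S)$, for every fixed $k\ge4$. The reduction matches (\ref{eq:main}) over the whole range of spreads. That is, for $\log\Delta\le n^\beta$, with $0<\beta\le1$, the right exponent is $1+\beta/3$, unless Hopcroft's problem has a polynomially faster solution. We do not know whether the first term in (\ref{eq:main}), which dominates only for large $k$, is necessary.

\section{The case of arbitrary $k$: an upper bound}
\label{sec:upper}

The algorithm starts from $\MST(S)$ and $\RNG_3(S)$, obtaining the latter in $O(n\log^3n)$ time by \cite[Theorem~20]{BGG}. It then proceeds in stages, doubling the number of hops each time. Until Section~\ref{subsec:all} we consider a single stage. We are given integers $3\le h<k\le2h$ and the set
\[
E=\RNG_h(S)\setminus\MST(S)
\]
of \emph{candidate edges}, and we compute $\min\{\hop(e),k+1\}$ for each $e\in E$. We write $Q(x,\lambda)$ for the closed axis-parallel square with center $x$ and side $2\lambda$.

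\subsection{Counting the candidate edges}
\label{subsec:count}

For any $Z\subseteq S$, the graph $\RNG_h(Z)$ is plane, and it is connected, since it contains $\MST(Z)$. It has no cycle with at most $h+1$ edges, because the longest edge of such a cycle would have hop number at most $h$. If it has any cycle, each face is therefore bounded by more than $h$ edges. There are at most $3|Z|$ edges, and hence at most $6|Z|/h$ faces. Euler's formula gives
\begin{equation}\label{eq:euler}
|\RNG_h(Z)\setminus\MST(Z)|\le 6|Z|/h.
\end{equation}
In particular, $|E|=O(n/k)$.

We also need a local version of this bound. Fix a point $x$ and a scale $\rho>0$, and let $F$ be the set of edges of $E$ that have length in $[\rho,2\rho)$ and an endpoint in $Q(x,6h\rho)$. We claim that $|F|=O(h)$. The plan is to apply (\ref{eq:euler}) to a set $Z$ of only $O(h^2)$ points.

Draw a grid with cells of side $\rho/5$, and thus of diameter less than $\rho/3$. Call an edge of $\RNG_3(S)$ \emph{medium} if its length is in $[\rho/3,2\rho)$. As observed in \cite{BGG}, at most one medium edge joins any two cells. Indeed, if $pq$ and $p'q'$ both do, with $p,p'$ in one cell and $|p'q'|<|pq|$, then the walk $p,p',q',q$ shows that $\hop(pq)\le3$. Hence each cell is incident to $O(1)$ medium edges.

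Put $W=Q(x,(8h+5)\rho)$. Let $Z$ consist of one representative point of $S$ from each nonempty cell that meets $W$, and of both endpoints of each medium edge that has an endpoint in $W$. Then $|Z|=O(h^2)$. The edges of $F$ have their endpoints in $Z$. They belong to $\RNG_h(Z)$, since deleting points cannot decrease a hop number. By (\ref{eq:euler}), only $O(h)$ of them are outside $\MST(Z)$.

Consider then an edge $pq\in F\cap\MST(Z)$, and put $r=|pq|$. The points $p$ and $q$ lie in different components of $G_r(Z)$. On the other hand, $pq\notin\MST(S)$, so $\MST(S)$ contains a path $\pi$ from $p$ to $q$ whose edges are all shorter than $r$. For $u\in S\cap W$, let $z(u)$ be the representative of the cell of $u$. If $uv$ is an edge of $\pi$ inside $W$, then $z(u)$ and $z(v)$ are connected in $G_r(Z)$:
\begin{itemize}
\item If $|uv|<\rho/3$, then $|z(u)z(v)|<\rho\le r$.
\item Otherwise $uv$ is medium, so $u,v\in Z$, and we use the walk $z(u),u,v,z(v)$.
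\end{itemize}
Also, $p$ is connected to $z(p)$, and $q$ to $z(q)$. It follows that $\pi$ must leave $W$.

Let $u$ be the last vertex of $\pi$ before it first does so. Then $z(u)$ lies in the component of $p$ in $G_r(Z)$. We have $\|z(u)-x\|_\infty>(8h+2)\rho$ and $\|p-x\|_\infty\le(6h+2)\rho$, so $|p\,z(u)|>2h\rho$. Since $r<2\rho$, this component has at least $h$ vertices. The same holds for the component of $q$.

Now run Kruskal's algorithm on $Z$, and call a component \emph{big} if it has at least $h$ vertices. We have just shown that each edge of $F\cap\MST(Z)$ merges two big components, which decreases their number by one. That number is initially zero, and increases only when two small components merge into a big one. The components created in this way are pairwise disjoint, so there are at most $|Z|/h$ of them. Hence $|F\cap\MST(Z)|=O(h)$, and the claim follows.

Finally, let $pq\in E$ have length $r\in[\rho,2\rho)$. If $x\in Q(p,(k+2)r)$, then $p\in Q(x,6h\rho)$, because $k\le2h$. We thus obtain:

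\begin{lemma}\label{lem:count}
We have $|E|=O(n/k)$. Moreover, for any point $x$ and any $\rho>0$, only $O(k)$ edges $pq\in E$ satisfy $|pq|\in[\rho,2\rho)$ and $x\in Q(p,(k+2)|pq|)$.
\end{lemma}

\subsection{BFS around a candidate edge}
\label{subsec:bfs}

Fix $e=pq\in E$, and put $r=|pq|$ and $\delta=1/100$. Let $c$ be a coordinate-wise median of $S\cap Q(p,(k+1)r)$, so that each open side of the horizontal and of the vertical line through $c$ contains at most half of these points. Define
\[
H_e=S\cap Q(c,\delta r),\qquad X_e=\bigl((S\cap Q(p,kr))\setminus H_e\bigr)\cup\{p,q\}.
\]
The \emph{cluster} $H_e$, which may be empty, is a clique of $G_r(S)$. We never enumerate it, and search only in $X_e$.

We build, once, an orthogonal range tree on $S$, and store with each canonical subset its Voronoi diagram, preprocessed for point location (see~\cite{BCKO}). This takes $\tO(n)$ time. We then find $c$ in $\tO(1)$ time, by binary search with range counting, and report $X_e$ in $\tO(|X_e|)$ time. We can also find the nearest neighbor of any point in $H_e$ in $\tO(1)$ time.

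\subparagraph*{The total size of the sets $X_e$.}
We use a form of the smaller-half argument; in \cite{BGG} a well-separated pair decomposition serves a similar purpose. For $x\in S$, put $f_x(\lambda)=|S\cap Q(x,\lambda)|$. Suppose that $x\in X_e\setminus\{p,q\}$. Since $x\notin Q(c,\delta r)$, the square $Q(x,\delta r)$ lies strictly on one side of a median line. It is contained in $Q(p,(k+1)r)$, which in turn is contained in $Q(x,(2k+1)r)$. Therefore
\[
f_x((2k+1)r)\ge2f_x(\delta r).
\]
Put $g=\lceil\log_2(2(2k+1)/\delta)\rceil$. If $r\in[2^s,2^{s+1})$, for an integer $s$, it follows that $f_x(\delta2^{s+g})\ge2f_x(\delta2^s)$. As $f_x$ is nondecreasing, with values between $1$ and $n$, this can happen for at most $\log_2n$ values of $s$ in each residue class modulo $g$. By Lemma~\ref{lem:count}, each value of $s$ accounts for $O(k)$ edges. Thus $x$ lies in $X_e\setminus\{p,q\}$ for only $O(k\log k\log n)$ edges $e$. Combining this with the trivial bound $n|E|$, we get
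\begin{equation}\label{eq:size}
\sum_{e\in E}|X_e|=\tO\bigl(\min\{kn,\,n^2/k\}\bigr).
\end{equation}

\subparagraph*{The search.}
We run BFS in $G_r(X_e)$ from $p$ and from $q$, and denote the resulting distances by $d_p$ and $d_q$. The algorithm of Cabello and Jej\v{c}i\v{c}~\cite{CJ}, with strict comparisons against the threshold, does this in $O(|X_e|\log|X_e|)$ time. Using nearest-neighbor queries, we find the set $X^*$ of points of $X_e$ at distance less than $r$ from some point of $H_e$. Put
\[
i=\min_{x\in X^*}d_p(x),\qquad j=\min_{x\in X^*}d_q(x),\qquad \mu=\min\{d_p(q),\,i+j+3\},
\]
where an empty minimum is $\infty$. Let $A$ and $B$ be the sets of points of $X^*$ that attain $i$ and $j$, respectively. Write $D(a)$ for the open disk of radius $r$ around $a$, and $D(A)$ for $\bigcup_{a\in A}D(a)$.

Since $H_e$ is a clique, any point of $A$ is at most three hops from any point of $B$, so $\hop(e)\le\mu$. If some point of $S$ lies in $D(A)\cap D(B)$, then also $\hop(e)\le i+j+2$.

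Conversely, suppose that $\hop(e)\le k$, and let $\pi$ be a shortest path from $p$ to $q$ in $G_r(S)$. It lies in $Q(p,kr)$. If no interior vertex of $\pi$ is in $H_e$, then $\pi$ lies in $X_e$ and $\hop(e)=d_p(q)$. Otherwise, let $a$ be the predecessor of the first such vertex, and $b$ the successor of the last one. Then $a,b\in X^*$, and the portions of $\pi$ from $p$ to $a$ and from $b$ to $q$ lie in $X_e$. Hence $\pi$ has at least $i+j+2$ edges. Equality requires that $a\in A$, that $b\in B$, and that a single point of $H_e$ lie between them on $\pi$.

Consequently, if $d_p(q)\le i+j+2$ or $i+j+2>k$, then $\min\{\hop(e),k+1\}=\min\{\mu,k+1\}$, and we are done with $e$. In the remaining case we call $e$ \emph{undecided}. Its hop number is then $i+j+2$ or $i+j+3$, and
\begin{equation}\label{eq:undecided}
\begin{split}
\hop(e)=i+j+2 &\iff H_e\cap D(A)\cap D(B)\ne\emptyset\\
&\iff S\cap D(A)\cap D(B)\ne\emptyset.
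\end{split}
\end{equation}
Note that $A$ and $B$ are disjoint in this case, since $d_p(q)>i+j$.

\subsubsection{Handling an undecided edge}

Condition (\ref{eq:undecided}) involves $|A|\cdot|B|$ lenses. We cut the vicinity of $H_e$ into rectangles, so that only one lens matters in each of them. In Section~\ref{subsec:lens} we cut once more, so that only one disk matters. Partitions that leave a single relevant constraint in each region are also used by Katz, Saban and Sharir~\cite{KSS} for circular sectors, and in \cite{BGG} for fat lenses.

If some $a\in A$ is within distance $r/2$ of $c$, then $H_e\subset D(a)$. Every point of $B$ has a point of $H_e$ in its disk, so (\ref{eq:undecided}) holds. The same goes with $A$ and $B$ interchanged. We may therefore assume that all points of $A\cup B$ are farther than $r/2$ from $c$.

We use three coordinate frames, obtained by rotating the axes by $0^\circ$, $60^\circ$ and $120^\circ$. In each frame, let $C$ be the axis-parallel square of side $r/25$ centered at $c$. It satisfies $H_e\subset C\subset Q(p,(k+2)r)$. Say that a point of $A\cup B$ is \emph{level} in the frame if it lies in the horizontal strip spanned by $C$. The line through $c$ and such a point forms an angle of less than $3^\circ$ with the horizontal axis, so a point is level in at most one frame. Thus, for every pair $(a,b)\in A\times B$, there is a frame in which neither point is level.

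Fix a frame. Let $A^-$ and $A^+$ be the subsets of $A$ below and above the strip, and define $B^-$ and $B^+$ likewise. For $a\in A^-$, a point $z\in C$ is in $D(a)$ exactly when it lies strictly below the upper semicircle of $D(a)$. Any two of these semicircles meet at most twice, so their upper envelope has $\tO(|A|)$ pieces and can be computed in $\tO(|A|)$ time~\cite{SA}.

The breakpoints of the envelope partition $C$ into vertical slabs, where each breakpoint gets a degenerate slab of its own. In each slab, $D(A^-)$ coincides with $D(a)$, for the point $a$ that attains the envelope there (or for an arbitrary $a\in A^-$, if the envelope is undefined there). We treat $B^-$ in the same way, and $A^+$ and $B^+$ using lower semicircles.

For each choice of a nonempty $A'\in\{A^-,A^+\}$ and a nonempty $B'\in\{B^-,B^+\}$, we merge the two lists of slabs. This partitions $C$ into $\tO(|A|+|B|)$ rectangles. Each rectangle $\Gamma$ has a pair $(a,b)\in A'\times B'$ such that
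\[
\Gamma\cap D(A')\cap D(B')=\Gamma\cap D(a)\cap D(b).
\]
For each of them we issue a \emph{lens query}, which asks whether $\Gamma\cap D(a)\cap D(b)$ contains a point of $S$.

If some query is answered positively, then $S$ meets $D(A)\cap D(B)$. Conversely, a point of $H_e\cap D(a)\cap D(b)$, with $a\in A$ and $b\in B$, is detected in a frame where neither $a$ nor $b$ is level. In summary:

\begin{lemma}\label{lem:edge}
After $\tO(n)$ preprocessing, we can process an edge $e=pq\in E$ in $\tO(|X_e|)$ time, and generate $\tO(|X_e|)$ lens queries whose answers determine $\min\{\hop(e),k+1\}$. Each query rectangle is axis-parallel in one of three fixed frames and is contained in $Q(p,(k+2)|pq|)$. No point lies in more than twelve of these rectangles.
\end{lemma}

\subsection{Answering the lens queries}
\label{subsec:lens}

The queries of a stage do not depend on each other's answers, so we process them in three batches, one for each frame. Different queries may have different radii.

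\subparagraph*{A brief review of batched halfplane searching.}
We use the following standard consequence of hierarchical cuttings~\cite{Cha,Mat}. Given $N$ points and $M$ halfplanes, one can construct, in deterministic time $\tO(N+M+(NM)^{2/3})$, a collection of pairs, each consisting of a subset of the points and a subset of the halfplanes. A point lies in a halfplane if and only if they occur together in some pair. The total size of all the subsets obeys the same bound as the running time.

\subparagraph*{Queries without rectangles.}
Split the lens $D(a)\cap D(b)$ along the bisector of $a$ and $b$. In the closed halfplane containing $a$, membership in $D(b)$ implies membership in $D(a)$, and vice versa in the other halfplane. A query thus becomes two queries, each asking whether a halfplane contains a point within a given distance of a given center.

Given $N$ points and $M$ lenses, we apply the construction above to the $2M$ halfplanes. For each resulting pair, we build the Voronoi diagram of its points, and locate in it the center attached to each of its halfplanes. This answers all the queries in $\tO(N+M+(NM)^{2/3})$ time.

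\subparagraph*{Queries with rectangles.}
Now suppose that we have $M$ lens queries on $S$, all in the same frame. Let $K$ be the sum of $|S\cap\Gamma|$ over their rectangles $\Gamma$. A two-dimensional range tree expresses each set $S\cap\Gamma$ as a disjoint union of $O(\log^2n)$ canonical subsets. Suppose that the canonical subset $\nu$ has $n_\nu$ points and is used by $M_\nu$ queries. Then
\[
\sum_\nu n_\nu=\tO(n),\qquad \sum_\nu M_\nu=\tO(M),\qquad \sum_\nu n_\nu M_\nu=K.
\]
We run the preceding procedure on each canonical subset. Writing $(n_\nu M_\nu)^{2/3}$ as $n_\nu^{1/3}M_\nu^{1/3}(n_\nu M_\nu)^{1/3}$ and applying H\"older's inequality, we get
\[
\sum_\nu(n_\nu M_\nu)^{2/3}\le\Bigl(\sum_\nu n_\nu\Bigr)^{1/3}\Bigl(\sum_\nu M_\nu\Bigr)^{1/3}\Bigl(\sum_\nu n_\nu M_\nu\Bigr)^{1/3}.
\]
This proves:

\begin{lemma}\label{lem:lens}
A batch of $M$ lens queries on $n$ points, whose rectangles contain $K$ points in total (counted with multiplicity), can be answered in $\tO(n+M+(nMK)^{1/3})$ time.
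\end{lemma}

\subsection{The corresponding construction problem}
\label{subsec:all}

We first bound the cost of a stage. By (\ref{eq:size}) and Lemma~\ref{lem:edge}, both the time spent on the searches and the number $M$ of lens queries are $\tO(\min\{kn,n^2/k\})$.

To bound $K$, fix a point $x\in S$. Each edge of $E$ contributes at most twelve rectangles that contain $x$, and does so only if $x\in Q(p,(k+2)|pq|)$. By Lemma~\ref{lem:count}, there are $O(n/k)$ edges altogether, and $O(k)$ contributing edges in each of the $O(\log\Delta)$ dyadic length classes. Hence $K=O(n\cdot\min\{n/k,\,k\log\Delta\})$. Since $M=\tO(kn)$, we obtain
\[
(nMK)^{1/3}=\tO\bigl(n\cdot\min\{n,\,k^2\log\Delta\}^{1/3}\bigr).
\]
As $\min\{kn,n^2/k\}\le n\cdot\min\{k,\sqrt n\}$, Lemma~\ref{lem:lens} shows that the stage runs within the bound (\ref{eq:main}).

We run the stages for $6,12,24,\ldots$ hops, truncating the last one at the desired value of $k$. There are $O(\log k)$ stages, and (\ref{eq:main}) is nondecreasing in $k$. Each stage also yields the exact hop numbers of the edges that it discards, and the edges of $\RNG_2(S)\setminus\RNG_3(S)$ have hop number $3$. Taking $k=n-1$ therefore produces the entire hierarchy. We conclude:

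\begin{theorem}\label{thm:upper}
Let $S$ be a set of $n$ points in the plane, with distinct pairwise distances and spread $\Delta$. For any $k\ge4$, the graph $\RNG_k(S)$ can be constructed deterministically in time
\[
\tO\Bigl(n\cdot\min\{k,\sqrt n\}+n\cdot\min\{n,\,k^2\log\Delta\}^{1/3}\Bigr).
\]
In particular, the time is $\tO(n^{4/3})$ for $k\le n^{1/3}$. The hop numbers of all the edges of $\RNG_2(S)$, which determine $\RNG_k(S)$ for every $k$, can be computed in $\tO(n^{3/2})$ time.
\end{theorem}

\section{The case of fixed $k\ge4$: a lower bound}
\label{sec:lower}

\subsection{Encoding incidences by hop numbers}
\label{subsec:gadget}

Fix $k\ge4$. Consider an instance of Hopcroft's problem, with a set $P$ of at most $s$ points and with at most $s$ lines $\ell_1,\ell_2,\ldots$. We assume that the coordinates of the points and the coefficients of the lines are integers of absolute value at most $U$, where $U\ge2$.

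The points of $P$ will form a small cluster. For each line we add a gadget of $k$ points, much larger than everything built before it. The gadget has an edge whose hop number is $k$ if the cluster can be crossed through a single point, and is larger otherwise. The lens in which that point must lie follows the line closely.

Vertical lines can be dealt with by sorting, so we discard them. Put
\[
\sigma=\frac1{200k},\qquad \gamma=\frac{\sigma}{4U^3},\qquad \theta=\frac{\gamma}{20}<\frac1{1000k},
\]
and apply the map $(x,y)\mapsto(x/(2U),\,\sigma y/(2U^2))$. Now $P$ lies in the unit disk. Each line $\ell_i$ has slope at most $\sigma$ in absolute value, and passes through a point $f_i$ of that disk. Distinct points are at least $\gamma$ apart, and a point not on a line is at distance at least $\gamma$ from it.

\subparagraph*{The template.}
All the gadgets are modeled on a sequence of $k$ points. For even $k$, put $m=(k-4)/2$ and take
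\[
(0,1),\ldots,(m,1),\ \bigl(m+\tfrac{\sqrt3}2,\tfrac12\bigr),\ \bigl(m+\tfrac{\sqrt3}2,-\tfrac12\bigr),\ (m,-1),\ldots,(0,-1).
\]
For odd $k$, put $m=(k-5)/2$ and take
\begin{gather*}
(0,1),\ldots,(m,1),\ (m+0.9,\,0.9),\ (m+1.5,\,0.1),\\
(m+0.9,\,-0.6),\ (m,-1),\ldots,(0,-1).
\end{gather*}
The dots stand for horizontal steps of unit length. We call the first point $a$, the last point $b$, and the other points \emph{inner}. The two points that follow $(m,1)$ are called $p$ and $q$. By inspection:
\begin{itemize}
\item Consecutive points are at distance at most $1$, and $|pq|=1$. Nonconsecutive points are at distance at least $3/2$.
\item Every point $(X,Y)$ has norm between $1$ and $k$, and satisfies $1/10\le|Y|\le1$.
\item Every inner point satisfies $X\ge4/5$.
\end{itemize}

\subparagraph*{Placing the gadgets.}
Put $\rho_1=1$ and, for $i\ge1$,
\[
\tau_i=10\rho_i,\qquad L_i=\tau_i/\theta,\qquad \rho_{i+1}=2kL_i,\qquad r_i=\sqrt{L_i^2+\tau_i^2}+4\theta.
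\]
The excess $\eta_i=r_i-L_i$ satisfies $4\theta\le\eta_i\le\theta\tau_i/2+4\theta\le\rho_i/100$.

Let $u_i$ be the rightward unit vector along $\ell_i$, and let $v_i$ be its upward unit normal. To form gadget $i$, map each template point $(X,Y)$ to
\[
f_i+(\tau_i+L_iX)\,u_i+L_iY\,v_i.
\]
Then move the images of $p$ and $q$ directly away from each other, by $\eta_i/2$ each. Denote the four distinguished points of the gadget by $a_i,b_i,p_i,q_i$, and note that $|p_iq_i|=r_i$.

Let $S_i$ be the union of $P$ and the gadgets $1,\ldots,i-1$, and let $S$ be the union of $P$ and all the gadgets. The points of gadget $i$ have norm at most $1+\tau_i+kL_i+\eta_i\le\rho_{i+1}$. Hence $S_i$ lies within distance $\rho_i$ of the origin.

\subparagraph*{The graph $G_{r_i}(S)$.}
Fix $i$ and drop it from the notation, except in $S_i$ and $\ell_i$. Put $r_0=\sqrt{L^2+\tau^2}=r-4\theta$. Write a point $z\in S_i$ as $f+\xi u+\zeta v$. Then $|\xi|,|\zeta|\le2\rho$, and $|\xi|\le2$ if $z\in P$. We establish five facts.

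\smallskip\noindent\emph{(i) Pairs within the gadget.}
Consecutive points, other than the pair $pq$, are at distance at most $L+\eta/2\le r-\theta$. Nonconsecutive points are at distance at least $3L/2-\eta\ge r+\theta$.

\smallskip\noindent\emph{(ii) The inner points are far from $S_i$.}
Before $p$ and $q$ are moved, the squared distance from $z\in S_i$ to the image of an inner point $(X,Y)$ is at least
\[
L^2+2L\bigl(X(\tau-\xi)-Y\zeta\bigr)\ \ge\ L^2+2L\bigl(\tfrac45\cdot8\rho-2\rho\bigr)\ \ge\ (L+4\rho)^2,
\]
where we use $L\ge20\rho$. After the move, the distance is at least $L+4\rho-\eta/2\ge r+\theta$.

\smallskip\noindent\emph{(iii) A point $z\in P$ on $\ell_i$ is close to both $a$ and $b$.}
Here $\zeta=0$, so
\[
|za|^2=|zb|^2=L^2+(\tau-\xi)^2\le r_0^2+5\tau.
\]
Both distances are therefore at most $r_0+5\tau/(2L)\le r-\theta$.

\smallskip\noindent\emph{(iv) Any other point $z\in S_i$ is far from $a$ or from $b$.}
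Projecting $a-z$ and $b-z$ onto the unit vectors $(\tau u\pm Lv)/r_0$, respectively, gives
\[
\max\{|za|,|zb|\}\ \ge\ r_0+\frac{L}{r_0}\bigl(|\zeta|-\theta|\xi|\bigr).
\]
Since $L/r_0\ge1/2$, this is at least $r+\theta$ provided that $|\zeta|-\theta|\xi|\ge10\theta$. For $z\in P\setminus\ell_i$, we have $|\zeta|-\theta|\xi|\ge\gamma-2\theta=18\theta$.

Suppose instead that $z$ belongs to gadget $j<i$. The angle between $u_j$ and $u$ is at most $2\sigma$, so
\[
|\zeta|\ \ge\ \tfrac1{10}L_j\cos2\sigma-2\sigma kL_j-\tau_j-\eta_j-2\ \ge\ L_j/20.
\]
Also $|\xi|\le\rho_{j+1}+1\le3kL_j$. Thus $|\zeta|-\theta|\xi|\ge(\frac1{20}-\frac3{1000})L_j\ge10\theta$ in this case too.

\smallskip\noindent\emph{(v) Later gadgets play no role.}
For $j>i$, each point of gadget $j$ is at distance at least $L_j-2\rho_j>r+\theta$ from $S_j\supseteq S_{i+1}$. For the inner points this follows from (ii), and for $a_j$ and $b_j$ from their distance $L_j$ to $\ell_j$.

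\smallskip
By (i), the gadget induces in $G_r(S)$ two disjoint paths, from $p$ to $a$ and from $q$ to $b$, with $k-2$ edges in total. By (ii) and (v), the only edges that leave the gadget go from $a$ or $b$ to $S_i$. Hence $\hop(pq)\le k$ if and only if $a$ and $b$ have a common neighbor in $S_i$. By (iii) and (iv), this happens if and only if $\ell_i$ contains a point of $P$.

Every comparison with $r$ above has slack at least $\theta$, so the conclusion survives moving each point by at most $\theta/10$. To make all distances distinct, we perturb each coordinate by a random offset from a sufficiently fine grid of polynomial size. Each coincidence of two distances is a nontrivial quadratic equation in the offsets, so with high probability none occurs. This is our only use of randomization.

The distances in $S$ are between $\gamma/2$ and $3\rho_{s+1}=3(20k/\theta)^s$. We have proved:

\begin{lemma}\label{lem:gadget}
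For fixed $k\ge4$, an instance of Hopcroft's problem as above can be transformed, in $\tO(s)$ time, into a set $S$ of at most $(k+1)s$ points, with $\log\Delta=O(s\log U)$. For each nonvertical line $\ell_i$, we have $p_iq_i\in\RNG_k(S)$ if and only if $\ell_i$ contains no point of $P$.
\end{lemma}

\subsection{The corresponding lower bound}

Lemma~\ref{lem:gadget} already shows that an $O(n^{4/3-\varepsilon})$ algorithm for $\RNG_k$ yields one for Hopcroft's problem. To handle smaller spreads, we break an instance into many small ones and encode them side by side.

Fix $0<\beta\le1$ and $\varepsilon>0$. Suppose that $\RNG_k$ can be constructed in $O(n^{1+\beta/3-\varepsilon})$ time whenever $\log\Delta\le n^\beta$. Consider an instance with $N$ points and $N$ lines, with $U=N^{O(1)}$, and put $s=\lceil N^{\beta/2}\rceil$ and $t=(N/s)^{1/3}$.

We use the standard two-sided decomposition; see \cite{Cha,Mat,CZ}. A $(1/t)$-cutting of the lines has $O(t^2)$ relatively open cells, each crossed by at most $N/t$ lines. It can be constructed, together with these lists of lines and the locations of the points, in $\tO(Nt)$ time~\cite{Cha}. If a line contains a cell that holds a point, we have found an incidence. Otherwise, splitting the points of each cell into groups gives $O(t^2)$ instances, each with $O(N/t^2)$ points and at most $N/t$ lines.

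We repeat this step on each of these instances, in the dual plane. In $\tO(Nt)$ total time we obtain $O(t^4)$ instances, each with at most $N/t^3=s$ of the original points and at most $s$ of the original lines.

Put $n=\lceil(Cs\log N)^{1/\beta}\rceil$, for a sufficiently large constant $C$, so that $N^{1/2}\le n=\tO(N^{1/2})$. Encode each small instance by Lemma~\ref{lem:gadget}, and collect the resulting point sets into groups of $\lfloor n/((k+1)s)\rfloor$. Translate the members of a group by distinct multiples of $10\rho_{s+1}$ along the $x$-axis, so that they do not interact. Then pad the group to exactly $n$ points, using further multiples of the same distance, and apply the random perturbation.

Each group has $\log\Delta=O(s\log N)$, which is at most $n^\beta$ by the choice of $C$. There are $O(t^4s/n)=O(Nt/n)$ groups, and the graphs $\RNG_k$ of these groups reveal whether there is an incidence. Since $t\,n^{\beta/3}=\tO(t\,s^{1/3})=\tO(N^{1/3})$, the total time is
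\[
\tO\bigl(Nt+Nt\,n^{\beta/3-\varepsilon}\bigr)=\tO\bigl(N^{4/3-\beta/6}+N^{4/3-\varepsilon/2}\bigr).
\]
We thus arrive at the following counterpart of Theorem~\ref{thm:upper}:

\begin{theorem}\label{thm:lower}
Fix $k\ge4$, $0<\beta\le1$ and $\varepsilon>0$. Suppose that $\RNG_k(S)$ can be constructed in $O(n^{1+\beta/3-\varepsilon})$ time for all planar $n$-point sets $S$ with distinct distances and $\log\Delta\le n^\beta$. Then, for some $\varepsilon'>0$, Hopcroft's problem for $N$ points and $N$ lines with polynomially bounded integer coefficients can be solved on the real RAM, with high probability, in $O(N^{4/3-\varepsilon'})$ time.
\end{theorem}

\end{document}
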